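\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gkn}{\ensuremath{G_{k,n}}}
\newcommand{\Skn}{\ensuremath{\mathbf{S}_{k,n}}}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newenvironment{prf}{{\noindent \hspace{1.3em} \bf Proof.}}
                     {\hspace*{\fill} $\blacksquare$ \vspace{4pt}}

\begin{document}

\title{The characteristic element and semisimplicity:
short proofs of two theorems of Abrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Abrams proved that a commutative Frobenius algebra in characteristic
$0$ is semisimple exactly when its characteristic element $\omega$ is
invertible. We derive both implications from one observation: a basis
adapted to an ideal $I$ splits $\omega$ into an element of $I$ and an
element annihilating $I$. The proof uses only dual bases and the
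definition of semisimplicity. We also give a direct proof of his
companion theorem, which identifies the classical and quantum Euler
classes of a Grassmannian, up to sign, with the Hessian of the
Landau-Ginzburg potential. Here the main step is the Cauchy-Binet
formula.
\end{abstract}

\section{Introduction}

In \cite{Abr97}, Abrams studied the element $\omega$ of a Frobenius
algebra which plays the part of the Euler class in a cohomology ring.
His main result, theorem 3.4 there, says that $\omega$ detects
semisimplicity, and it has become a standard test for quantum
cohomology rings. His proof decomposes the algebra into
indecomposable summands, appeals to a description of their socles,
and then follows Sawin \cite{Saw95} in building a basis along the
whole socle series.

Two other routes are well known. The first starts from the fact that
the Frobenius form takes $a\omega$ to the trace of multiplication by
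$a$ (see \cite[\S 2.3]{Lor10}). Thus $\omega$ is a unit precisely when
the trace form is nondegenerate. One must then prove, or quote, the
trace criterion for semisimplicity. Its usual proof identifies the
kernel of the trace form with the ideal of nilpotents, and uses the
theorem that a finite-dimensional algebra without nilpotents is
semisimple.

The second route is Higman's theorem \cite{Hig55}, which in the
commutative case says that $\omega$ is a unit precisely when the
algebra is separable; see \cite[\S 3]{Lor10}, and \cite{AGM23} for
recent extensions. One must then add the equivalence of separability
and semisimplicity in characteristic $0$.

The proof given here passes through no intermediate criterion. It
needs no radical, socle, trace form, separability or decomposition
into fields. Its ingredients have precedents: adapted bases appear in
Sawin's argument, the value of the Frobenius form on $\omega$ is used
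by Abrams, and dividing by $\omega$ to obtain a projection is the
device of Maschke's theorem and of \cite{Hig55}. The step which we
have not found elsewhere is to split $\omega$ along a single arbitrary
ideal, and to obtain the converse by taking that ideal to be the one
generated by $\omega$.

The article is arranged as follows. Section \ref{secFA} contains the
complete proof of the main result:

\vspace{.5\baselineskip}
\noindent
{\bf Theorem \ref{thunit}} \ {\it A commutative Frobenius algebra over
a field of characteristic $0$ is semisimple if and only if its
characteristic element is invertible.}
\vspace{.5\baselineskip}

Section \ref{secqcoh} recalls the definition of the quantum Euler
class. In \S \ref{secgrass}, which is independent of theorem
\ref{thunit}, we treat the other principal result of \cite{Abr97},
theorem 6.1 there:

\vspace{.5\baselineskip}
\noindent
{\bf Theorem \ref{thhess}} \ {\it For the Grassmannian of $k$-planes
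in $\Cm^n$, the Hessian determinants of the classical and quantum
potentials are $(-1)^{\binom{k}{2}}$ times the corresponding Euler
classes.}
\vspace{.5\baselineskip}

\noindent
Abrams shows that the two sides differ by a unit, using a theorem of
Scheja and Storch \cite{SchSto75} on socles of complete intersections.
He then shows that the unit is a constant, and evaluates it by a
result of Bertram \cite{Ber94}. The extension to other homogeneous
spaces in \cite[\S 8.1]{CMP} follows the same plan. We instead expand
the Hessian by the Cauchy-Binet formula, and find that its terms are
those of the sum defining the Euler class.

\section{Frobenius Algebras and the Characteristic Element}
   \label{secFA}

Fix a field $K$ of characteristic $0$. A {\bf Frobenius algebra} (FA)
is a finite-dimensional commutative unital $K$-algebra $A$ with a
linear form $f \colon A \rightarrow K$ for which the pairing $(a,b)
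\mapsto f(ab)$ is nondegenerate. Each basis $e_1, \ldots, e_n$ of $A$
has a dual basis, determined by $f(e_ie_j^{\#}) = \delta_{ij}$, and the
{\bf characteristic element} is
\[
\omega \, := \, \sum_i e_ie_i^{\#}.
\]
Any basis may be used, since $\sum_i e_i \otimes e_i^{\#}$ is the
unique tensor whose pairing with every $a \otimes b$ is $f(ab)$. (This
tensor is the coproduct of $1$, which is how it is introduced in
\cite{Abr97}.)

As usual, $A$ is {\bf semisimple} if every ideal $I$ is a direct
summand of the $A$-module $A$. An $A$-linear projection of $A$ onto
$I$ is multiplication by the image of $1$. So the definition says that
every ideal $I$ has an {\bf identity}: an element $\varepsilon \in I$
such that $a\varepsilon = a$ for all $a \in I$.

\begin{prop}
   \label{prsplit} For every ideal $I$ of a FA $A$ we can write
$\omega = u + v$, where
\[
u \in I, \qquad Iv = 0, \qquad f(v) = \dim A/I.
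\]
\end{prop}

\begin{prf}
Extend a basis $e_1, \ldots, e_r$ of $I$ to a basis $e_1, \ldots, e_n$
of $A$, and put
\[
u := \sum_{i \leq r} e_ie_i^{\#}, \qquad
v := \sum_{j > r} e_je_j^{\#}.
\]
Then $u \in I$ and $f(v) = n-r$. For $j > r$ we have $f(AIe_j^{\#}) =
f(Ie_j^{\#}) = 0$, so $Ie_j^{\#} = 0$ by nondegeneracy. Hence $Iv = 0$.
\end{prf}

\begin{thm}
   \label{thunit} A FA $A$ is semisimple if and only if $\omega$ is
invertible.
\end{thm}

\begin{prf}
Suppose $\omega$ is invertible, and apply \ref{prsplit} to any ideal
$I$. Then $au = a\omega$ for all $a \in I$, so $u\omega^{-1}$ is an
identity of $I$.

Suppose $A$ is semisimple, and apply \ref{prsplit} to $I = \omega A$,
which has an identity $\varepsilon$. Now $v = \omega - u$ lies in $I$,
so $v = \varepsilon v \in Iv = 0$. Thus $\dim A/I = f(v) = 0$ in $K$.
As $K$ has characteristic $0$, this gives $\omega A = A$.
\end{prf}

The characteristic enters only in the last sentence, so the proof also
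works in characteristic $p > \dim A$. Some restriction is necessary.
If $c$ is not a $p$'th power in a field $F$ of characteristic $p$, then
$F[x]/(x^p-c)$ is a field, and taking $f$ to be the coefficient of
$x^{p-1}$ gives $\omega = px^{p-1} = 0$.

Abrams remarks that his theorem persists for skew-commutative
algebras, and the same splitting shows this. In that setting $\omega =
\sum_i \pm e_ie_i^{\#}$ for any homogeneous basis, with signs depending
only on the parity of $e_i$. The ideal $I$ generated by the odd
elements is homogeneous and nilpotent. If $A$ is semisimple, it
follows that $I = 0$. If $\omega$ is invertible, a homogeneous basis
adapted to $I$ gives $\omega = u+v$ with $u \in I$ and $Iv = 0$ as
before. Then $a = au\omega^{-1}$ for all $a \in I$, so $I = I^2$, and
again $I = 0$. Either condition therefore makes $A$ commutative, and
\ref{thunit} applies.

\section{Quantum Cohomology and the Quantum Euler Class}
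   \label{secqcoh}

Let $X$ be a compact connected symplectic manifold, and suppose for
simplicity that it has no odd cohomology. Evaluation on the
fundamental class is a form $\mu^* \colon H^*(X) \rightarrow K$ which
makes $H^*(X)$ a FA. Its characteristic element is the Euler class
$e(X)$ \cite[\S 11]{MilSta}.

The quantum cohomology $QH^*(X)$ is the free module $H^*(X) \otimes
\Lambda$ over a ring $\Lambda$ of quantum parameters, with a deformed
product. Extend $\mu^*$ to be $\Lambda$-linear. The {\bf quantum Euler
class} is
\[
e_q(X) \, := \, \sum_i e_ie_i^{\#},
\]
where $\{e_i\}$ and $\{e_i^{\#}\}$ are $\Lambda$-bases with
$\mu^*(e_ie_j^{\#}) = \delta_{ij}$, and all products are quantum
products. As in \S \ref{secFA}, the choice of bases is immaterial. A
specialization $\Lambda \rightarrow K$ carries dual bases to dual
bases. By \ref{thunit}, the specialized algebra is semisimple exactly
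when the image of $e_q(X)$ is invertible.

\section{The Quantum Cohomology of the Grassmannians}
   \label{secgrass}

Let $0 < k < n$, and let \Skn\ be the tautological bundle on the
Grassmannian \Gkn\ of $k$-planes in $\Cm^n$. Take variables $x_1,
\ldots, x_k$ and $q$, with $\deg x_i = i$ and $\deg q = n$. Define
formal roots $\lambda_i$ and polynomials $h_m = h_m(x)$ by
\[
E_x(t) := 1 + \sum_{i=1}^k (-1)^ix_it^i = \prod_{i=1}^k (1-\lambda_it),
\qquad \frac{1}{E_x(t)} = \sum_m h_mt^m.
\]
In particular $h_0 = 1$, and $h_m = 0$ for $m<0$. The classical and
quantum {\bf Landau-Ginzburg potentials} are
\[
W := \frac{1}{n+1}\sum_{i=1}^k \lambda_i^{n+1}, \qquad
W_q := W + (-1)^kqx_1,
\]
regarded as polynomials in the $x_i$. Write $dW$, $dW_q$ for the ideals
generated by their partial derivatives in the $x_i$, and $H$, $H_q$ for
their Hessian determinants in the $x_i$.

We use two standard facts about \Gkn. The first is the presentation
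needed to state the theorem, and the second is classical.

\begin{description}
\item[(i)] There is an isomorphism of graded $K[q]$-algebras
\[
QH^*(\Gkn) \, \cong \, A := K[q][x_1, \ldots, x_k]/dW_q ,
\]
and this is a free $K[q]$-module of rank $\binom{n}{k}$. Setting $q=0$
gives $H^*(\Gkn) \cong K[x_1, \ldots, x_k]/dW$, with $x_i =
c_i(\Skn^*)$ \cite{SieTia97, Buc03}.

\item[(ii)] In $H^*(\Gkn)$, the $k \times k$ determinant
$\det(h_{n-k+j-i})$ is the class of a point. This is Giambelli's
formula for the full rectangle \cite[\S 14.7]{Ful}.
\end{description}

\noindent
We work over $K[q]$; the identities below remain true when $q$ is
inverted, as it is in \cite{Abr97}.

\begin{thm}
   \label{thhess} $H = (-1)^{\binom{k}{2}}e(\Gkn)$ in $H^*(\Gkn)$, and
$H_q = (-1)^{\binom{k}{2}}e_q(\Gkn)$ in $QH^*(\Gkn)$.
\end{thm}

The exponent is printed as $\binom{n}{2}$ in the arXiv version of
\cite{Abr97}. This is a slip: for $G_{1,3} = \Cm P^2$ we have $H =
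3x_1^2 = e(\Cm P^2)$, while $\binom{3}{2}$ is odd. The sign above agrees
with \cite[Corollary 3.2]{Ber94}. Substituting the Chern classes of
\Skn\ for those of $\Skn^*$ multiplies both Hessians by
$(-1)^{k(n-k)}$, since they are homogeneous of degree $k(n-k)$.

For a subset $S = \{m_1 < \cdots < m_k\}$ of $\{1, \ldots, n\}$, put
\[
s_S := \det(h_{m_j-i})_{1 \leq i,j \leq k}, \qquad
S' := \{n+1-m : m \in S\}.
\]
The $s_S$ are the Schur polynomials, but we need only this definition.
With a second set of variables $y_1, \ldots, y_k$, define a $k \times
k$ matrix $B(x,y)$ by
\[
B_{ij}(x,y) := \sum_{m=1}^n h_{m-i}(x)\,h_{n+1-m-j}(y).
\]
Thus $B_{ij}$ is the coefficient of $t^{n+1-i-j}$ in $1/(E_xE_y)$. Since
$B$ is the product of a $k \times n$ matrix and an $n \times k$ matrix,
the Cauchy-Binet formula gives
\begin{equation}
   \label{eqCB}
\det B(x,y) \, = \, (-1)^{\binom{k}{2}} \sum_S s_S(x)\,s_{S'}(y).
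\end{equation}
The sign appears because $m \mapsto n+1-m$ reverses the order of the
elements of $S$.

\begin{prop}
   \label{prhess} As polynomials, $H = H_q = (-1)^{\binom{k}{2}} \sum_S
s_Ss_{S'}$.
\end{prop}

\begin{prf}
The potential $W$ is the coefficient of $t^{n+1}$ in $-\log E_x(t)$.
Differentiating this series once and twice gives $(-1)^{i-1}t^i/E_x$
and $(-1)^{i+j}t^{i+j}/E_x^2$, so
\begin{equation}
   \label{eqderiv}
\frac{\partial W}{\partial x_i} = (-1)^{i-1}h_{n+1-i}, \qquad
\frac{\partial^2 W}{\partial x_i \partial x_j} = (-1)^{i+j}B_{ij}(x,x).
\end{equation}
The factors $(-1)^{i+j}$ do not change the determinant, and $W_q - W$ is
linear in the $x_i$. Now set $y=x$ in (\ref{eqCB}).
\end{prf}

It remains to recognize the sum as the Euler class. The next
proposition is known, being a consequence of Bertram's quantum
Giambelli formula \cite{Ber97}. To avoid relying on that theorem we
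prove it directly, by the B\'{e}zoutian argument of Scheja and Storch
\cite{SchSto75} (see also \cite{BMP21}).

\begin{prop}
   \label{prdual} The $s_S$ form a $K[q]$-basis of $A$, and $s_S^{\#} =
s_{S'}$.
\end{prop}

\begin{prf}
Taking the coefficient of $t^{n+1-i}$ in $1/E_x - 1/E_y =
(E_y-E_x)/(E_xE_y)$ gives, for $1 \leq i \leq k$,
\[
h_{n+1-i}(x) - h_{n+1-i}(y) \, = \, \sum_{j=1}^k
   B_{ij}(x,y)\,(-1)^j(y_j-x_j).
\]
Read this in $A \otimes_{K[q]} A$, with $x$ in the first factor and $y$
in the second. By (\ref{eqderiv}), the relations $dW_q$ make $h_{n+1-i}$
equal to an element of $K[q]$, so the left side vanishes. Multiplying
by the adjugate of $B$, we find that $\det B$ annihilates each
$y_j-x_j$, and hence annihilates $a(y)-a(x)$ for every $a \in A$. By
(\ref{eqCB}),
\begin{equation}
   \label{eqswap}
\sum_S s_S \otimes as_{S'} \, = \, \sum_S as_S \otimes s_{S'}.
\end{equation}

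For $S = \{1, \ldots, k\}$ we have $s_S = 1$ and $s_{S'} =
\det(h_{n-k+j-i})$. The latter has degree $k(n-k)$, so $\mu^*(s_{S'})$
is a constant; setting $q=0$ and using (ii) shows that it is $1$. For
every other $S$ the degree of $s_{S'}$ is less than $k(n-k)$, so
$\mu^*(s_{S'}) = 0$. Applying $\mu^*$ to the second factor in
(\ref{eqswap}) therefore yields
\[
\sum_S \mu^*(as_{S'})\,s_S \, = \, a.
\]
Thus the $\binom{n}{k}$ elements $s_S$ span $A$. Since $A$ is free of
that rank, they form a basis, and taking $a = s_T$ gives
$\mu^*(s_Ts_{S'}) = \delta_{ST}$.
\end{prf}

\begin{prf} {\bf (of theorem \ref{thhess})}
By \ref{prdual} we have $e_q(\Gkn) = \sum_S s_Ss_{S'}$. Setting $q=0$
preserves the dual bases, so the same sum represents $e(\Gkn)$ in
$H^*(\Gkn)$. Both assertions now follow from \ref{prhess}.
\end{prf}

\end{document}
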